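\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[centering,margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}

\title[Few vertices and few facets: a short proof]{A short proof and a sharp bound for polytopes with few vertices and few facets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Padrol showed that, up to taking pyramids, only finitely many combinatorial types of polytopes have $d+1+\alpha$ vertices and $d+1+\beta$ facets, where the dimension $d$ is arbitrary. We give a short self-contained proof, which also yields the optimal bound: such a polytope is a pyramid as soon as $d\geq\alpha+\beta+\min\{\alpha,\beta\}$.
\end{abstract}

\maketitle

Having few vertices does little to limit the number of polytopes. With $d+3$ vertices in dimension~$d$ one finds exponentially many combinatorial types \cite{Fusy}, and one more vertex makes the growth superexponential \cite{PadrolMany,Shemer}. Padrol \cite{Padrol} discovered that the growth stops altogether if the facets are restricted as well. The purpose of this note is to give a simpler proof of his result.

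We say that a $d$-polytope has \emph{excess} $(\alpha,\beta)$ if it has $d+1+\alpha$ vertices and $d+1+\beta$ facets, and we compare excesses coordinatewise. A pyramid has the same excess as its base.

\begin{theorem}[Padrol \cite{Padrol}]\label{thm:K}
Fix integers $\alpha,\beta\geq0$. In every dimension, the polytopes of excess at most $(\alpha,\beta)$ fall into at most $K(\alpha,\beta)$ combinatorial types, where $K(\alpha,\beta)$ depends only on $\alpha$ and~$\beta$.
\end{theorem}

As in \cite{Padrol}, the reason is that in high dimension all these polytopes are pyramids. Our argument finds the exact threshold.

\begin{theorem}\label{thm:D}
For integers $\alpha,\beta\geq 0$, put
\[
D(\alpha,\beta)=
\begin{cases}
0&\text{if }\alpha\beta=0,\\
\alpha+\beta+\min\{\alpha,\beta\}-1&\text{otherwise.}
\end{cases}
\]
Every polytope of excess at most $(\alpha,\beta)$ and dimension greater than $D(\alpha,\beta)$ is a pyramid, and no smaller nonnegative integer has this property.
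\end{theorem}

Write $D=D(\alpha,\beta)$. Passing to a base repeatedly, we see that a $d$-polytope of excess at most $(\alpha,\beta)$ is an iterated pyramid over (that is, the join of a possibly empty simplex with) a polytope of dimension $\min\{d,D\}$ and the same excess. The type of the latter is encoded by its $0/1$ matrix of vertex-facet non-incidences, padded with zeros to size $(D+1+\alpha)\times(D+1+\beta)$. So Theorem~\ref{thm:K} follows, with
\[
K(\alpha,\beta)<2^{(D+1+\alpha)(D+1+\beta)}=2^{O(\alpha^2+\beta^2)}.
\]

For $\alpha,\beta\geq1$, Padrol \cite[Theorem~2]{Padrol} placed the threshold between the value given above and $\min\{\Phi(\alpha,\beta),\Phi(\beta,\alpha)\}$, where $\Phi(x,y)$ is $3x+y-2$ for $x\leq5$ and $\binom x2+y+3$ for $x\geq5$. Since $2x+y-1\leq\Phi(x,y)$ for $x\geq1$, Theorem~\ref{thm:D} contains these bounds. It also answers affirmatively his question whether the threshold grows linearly, and agrees with the values $D(2,\beta)=\beta+3$ that he computed for $2\leq\beta\leq8$.

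The proof in \cite{Padrol}, the only earlier one we know, is an induction that passes to the vertex figure at a vertex adjacent to all others. The existence of such a vertex is the hard part, and is supplied, through Gale duality, by a theorem of Marcus on positive $2$-spanning sets \cite{Marcus} (see also \cite{WotzlawZiegler}). We keep the idea of this induction, in polar form, but we pass to an \emph{arbitrary} facet. Thus Marcus' theorem and Gale duality are not needed, and neither is the classification of $d$-polytopes with $d+2$ facets. We use only basic facts on faces and polarity \cite[Chapters~1 and~2]{Ziegler}.

A vertex $v$ of a polytope is an \emph{apex} if some facet, the \emph{base} opposite to~$v$, contains all the vertices except~$v$. Every other facet then contains~$v$. Two facets are \emph{adjacent} if their intersection is a facet of both. Recall that $G\mapsto G\cap F$ is a bijection from the facets adjacent to a facet $F$ onto the facets of~$F$.

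The lemma below is a geometric analogue of Seymour's theorem that a minimal non-$2$-colorable hypergraph has at least as many edges as vertices \cite{Seymour}, and of Tarsi's lemma that a minimal unsatisfiable formula has more clauses than variables \cite{AharoniLinial}. We use neither result, but we borrow the device of solving an underdetermined linear system and retaining only the signs of the solution. It appears in Seymour's proof and in Kullmann's linear autarkies \cite{Kullmann}.

\begin{lemma}\label{lem:apices}
Let $F$ be a facet of a $d$-polytope $P$, $d\geq2$, that is not a pyramid. Let $W$ be the set of vertices of $P$ outside~$F$, and $\N$ the set of facets of $P$ that are neither equal nor adjacent to~$F$. Then $F$ has fewer than $|W|+|\N|$ apices.
\end{lemma}

\begin{proof}
Place $P$ in a hyperplane of $\R^{d+1}$ that avoids the origin, and let $C$ be the cone generated by its vertices. It is defined by linear inequalities $\ell_G\geq0$, one for each facet $G$ of~$P$. Let $v_1,\dots,v_k$ be the apices of~$F$, let $G_i$ be the facet of $P$ that meets $F$ in the base opposite to~$v_i$, and scale $\ell_i=\ell_{G_i}$ so that $\ell_i(v_i)=1$. Then $\ell_i$ vanishes at all the other vertices of~$F$, and
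\begin{equation}\label{eq:miss}
\text{every facet $G\neq G_i$ of $P$ that misses $v_i$ belongs to $\N$.}
\end{equation}

Suppose that $k\geq|W|+|\N|$. Then there is a nonzero $z\in\R^k$ with
\begin{equation}\label{eq:z}
\sum_{i=1}^k z_i\,\ell_G(v_i)\leq0\quad\text{for all }G\in\N,
\qquad
\sum_{i=1}^k z_i\,\ell_i(u)\geq0\quad\text{for all }u\in W.
\end{equation}
Indeed, we can solve all but one of these conditions as equations, and meet the last one by replacing $z$ with $-z$ if necessary. Set $I^+=\{i: z_i>0\}$, $I^-=\{i: z_i<0\}$ and $I=I^+\cup I^-$, and consider the linear map
\[
\pi(x)=x-\sum_{i\in I}\ell_i(x)\,v_i .
\]
It is a projection, with $\pi(v_i)=0$ and $\ell_i\circ\pi=0$ for $i\in I$. We show in two steps that $\pi(x)\in C$ for every $x\in C$.

\emph{For large $t>0$, the point $y=\pi(x)+t\sum_{i\in I^-}v_i$ lies in~$C$.} We have $\ell_i(y)=0$ for $i\in I^+$ and $\ell_i(y)=t$ for $i\in I^-$. Let $G$ be any of the remaining facets. If $G$ contains every $v_i$ with $i\in I$, then $\ell_G(y)=\ell_G(x)\geq0$. Otherwise $G\in\N$ by~\eqref{eq:miss}, and \eqref{eq:z} forces $\ell_G(v_i)>0$ for some $i\in I^-$. Hence $\ell_G(y)>0$ for large~$t$.

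\emph{The point $\pi(x)=\pi(y)$ lies in~$C$.} Write $y$ as a positive combination of vertices of~$P$. Each vertex $u$ that occurs satisfies $\ell_i(u)=0$ for all $i\in I^+$, because $y$ does. If $u\in W$, then \eqref{eq:z} forces $\ell_i(u)=0$ for all $i\in I^-$ as well, so $\pi(u)=u$. If $u\in F$, then $\pi(u)$ is $0$ or~$u$. Thus $\pi(y)\in C$.

Finally, pick $j\in I$. As $P$ is not a pyramid, $G_j$ misses a vertex $w\neq v_j$. In the decomposition
\[
w=\pi(w)+\sum_{i\in I}\ell_i(w)\,v_i
\]
all the summands lie in~$C$, and one of them is a positive multiple of~$v_j$. This is impossible, since $w$ and $v_j$ span different extreme rays of~$C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
We show by induction on $d\geq1$ that
\begin{equation}\label{eq:claim}
\text{a $d$-polytope $P$ of excess $(a,b)$ has at least $d+1-2a-b$ apices.}
\end{equation}
This holds for a segment, so let $d\geq2$. If $P$ is a pyramid with apex $v$ and base~$B$, then $v$ and all the apices of $B$ are apices of~$P$, and we apply the induction hypothesis to~$B$.

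If $P$ is not a pyramid, take any facet $F$, with $W$ and $\N$ as in Lemma~\ref{lem:apices}. Then $|W|\geq2$, and $F$ is a $(d-1)$-polytope of excess $(a+1-|W|,\,b-|\N|)$. The induction hypothesis bounds its number of apices from below, and the lemma bounds it from above:
\[
d-2(a+1-|W|)-(b-|\N|)\;\leq\;|W|+|\N|-1.
\]
This rearranges to $d+1-2a-b\leq2-|W|\leq0$, which proves~\eqref{eq:claim}.

Polarity swaps $a$ and $b$ and preserves the property of being a pyramid. So a $d$-polytope of excess $(a,b)\leq(\alpha,\beta)$ that is not a pyramid satisfies
\[
d+1\leq\min\{2a+b,\,a+2b\}\leq\alpha+\beta+\min\{\alpha,\beta\}.
\]
This is the first assertion when $\alpha\beta\neq0$. When $\alpha\beta=0$, only simplices occur and the theorem is clear.

Optimality is shown by Padrol's examples \cite{Padrol}. By polarity, assume that $\alpha\geq\beta\geq1$. For $s\geq1$, the prism over an $s$-simplex has dimension $s+1$ and excess $(s,1)$, and each of its facets misses at least two vertices. Take the join of $\beta$ such prisms, one with $s=\alpha-\beta+1$ and the others with $s=1$. The number of vertices, the number of facets and the dimension plus one all add under joins, so the result has excess $(\alpha,\beta)$ and dimension $\alpha+2\beta-1=D(\alpha,\beta)$. Its facets arise by replacing one prism with a facet of that prism. Each of them misses at least two vertices, so the join is not a pyramid.
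\end{proof}

For Theorem~\ref{thm:K} alone, even the linear algebra can be omitted. In the setting of Lemma~\ref{lem:apices}, each $v_i$ lies outside at least two facets, because the polar of $P$ is not a pyramid. By~\eqref{eq:miss}, one of them belongs to~$\N$. If $P$ has excess $(a,b)$, then a facet misses at most $a+1$ vertices, and so $k\leq(a+1)|\N|$. Now run the same induction with $d+1-a-(a+1)b$ as the bound in~\eqref{eq:claim}. Since $F$ has excess at most $(a-1,\,b-|\N|)$, the main step becomes
\[
d+1-a-(a+1)(b-|\N|)\;\leq\;k\;\leq\;(a+1)|\N|,
\]
as required. Counting alone therefore shows that a polytope of excess $(a,b)$ that is not a pyramid has dimension less than $ab+a+b$.

\end{document}
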